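\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Att}{Att}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}

\title{Proper cocompact actions on $n$-tuples and uniform $n$-convergence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-elementary hyperbolic groups are characterized by acting properly and cocompactly on the distinct triples of a perfect compactum. Mess asked whether such actions exist on distinct $n$-tuples for $n\geq 4$. We prove that there are none for which the action groupoid on $(n-1)$-tuples is compactly generated, a condition that always holds for $n=3$. In particular, uniform $n$-convergence groups exist only for $n=3$. The principal case is that of the Cantor set with $n$ odd; in the other cases no additional condition is needed. In the opposite direction, we construct for every $k$ an action on the Cantor set which is cocompact on $k$-tuples and proper on $(k+2)$-tuples.
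\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Bowditch \cite{Bowditch}, a discrete group which acts properly and cocompactly on the distinct triples of a perfect metrizable compactum is hyperbolic, and the compactum is its boundary. Carette and Dreesen \cite[Theorem A]{CD} extended this to locally compact groups.

Acting properly and cocompactly on distinct $n$-tuples is a coarse form of sharp $n$-transitivity, and Tits \cite{Tits} proved that no infinite group is sharply $n$-transitive for $n\geq4$. This suggests the following question, which Mess put to Bowditch. We take its locally compact form from \cite[\S1.4]{CD}.

\begin{question}\label{q:Mess}
Let $n\geq 4$. Can a locally compact group act on a perfect metrizable compactum so that the action on distinct $n$-tuples is proper and cocompact?
\end{question}

Gerasimov \cite{Gerasimov} gave a dynamical description of properness on $n$-tuples. With its help, Carette and Dreesen \cite[Theorem E]{CD} showed that a \emph{locally connected} compactum carrying such an action is separated by at most $\lfloor\frac{n-1}{2}\rfloor$ points, a result which also appears in an unpublished preprint of Yaman (see \cite[\S1.4]{CD}). Arguments of this kind give no information about the Cantor set.

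The purpose of this paper is to give an obstruction which does apply to the Cantor set (Theorems \ref{thm:main} and \ref{thm:conv}), and to show that no obstruction remains once properness is relaxed by two points (Theorem \ref{thm:examples}). Question \ref{q:Mess} is not settled completely; the case left open is stated in Section \ref{sec:questions}.

\begin{notation}
All actions are continuous. An action on $M$ is \textbf{$n$-proper} (resp.\ \textbf{$n$-cocompact}) if the induced action on the space $M^{(n)}$ of distinct $n$-tuples is proper (resp.\ cocompact). A \textbf{$k$-set} is a subset of $M$ with $k$ elements. Given a metric $d$ on $M$ and $g\in G$, we write $d_g(x,y)=d(gx,gy)$. A finite set is \textbf{$\eta$-separated at $g$} if its points have mutual $d_g$-distances at least $\eta$.
\end{notation}

\subsection{Tame actions}
Let $G$ act $n$-properly and $n$-cocompactly on a perfect compact metric space $M$. Fix $\delta>0$ such that every $n$-set is $\delta$-separated at some element of $G$. We call $g$ a \textbf{frame} for a finite set $X$ if $X$ is $\delta$-separated at $g$.

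\begin{defn}\label{def:tame}
Let $F\subset G$ and let $S$ be an $(n-1)$-set. An \textbf{$F$-path for $S$} is a sequence $g_0,\dots,g_m$ of frames for $S$ with $g_{t+1}g_t^{-1}\in F$ for all $t$. The action is \textbf{tame} if there is a compact $F$ such that, for every $(n-1)$-set $S$, any two frames for $S$ are joined by an $F$-path for $S$.
\end{defn}

This does not depend on $d$ or $\delta$. It says that the action groupoid $G\ltimes M^{(n-1)}$ is compactly generated, in a sense modelled on Haefliger's notion for pseudogroups \cite{Haefliger}. For $n=3$ it always holds, and it expresses the fact that two boundary points of a hyperbolic group are joined by a geodesic.

\begin{alphtheorem}\label{thm:main}
Let $n\geq4$ and let $M$ be a perfect metrizable compactum. Then no locally compact group admits a tame, $n$-proper and $n$-cocompact action on $M$. The word ``tame'' can be omitted unless $n$ is odd and $M$ is the Cantor set.
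\end{alphtheorem}

Here is the idea of the proof. A degenerating $(n+1)$-set splits into pairs. When there are at least three pairs, they determine a large triangle in $G$ whose sides are paths as in Definition \ref{def:tame}. We find points of $M$ which pass one side at bounded intervals, and show that they pass another side at unbounded intervals. Thus every side ought to be much shorter than another one, which is absurd. On the Cantor set these points may miss the other two sides, and we have to maximize the side lengths over a compact family of triangles with a common base.

\subsection{Uniform $n$-convergence groups}
A sequence in $G$ is \textbf{wandering} if it leaves every compact set. Let $G$ act $n$-properly on a metrizable compactum $M$. We call $G$ an \textbf{$n$-convergence group} if every wandering sequence has a subsequence which converges locally uniformly on $M\setminus P$ to a map $M\setminus P\to Q$, for some finite sets $P,Q\subset M$ with $|P|+|Q|\leq n-1$. It is \textbf{uniform} if the action is also $n$-cocompact.

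For $n=3$ these are the convergence groups of Gehring and Martin \cite{GM}, and every $3$-proper action is of this kind (see \cite{Bo2} and \cite[\S3.1]{CD}). For general $n$, Gerasimov's description provides $P$, $Q$ and a subsequence whose graphs accumulate only on $(P\times M)\cup(M\times Q)$; see \cite[Section 8]{CD}. The additional requirement is the local uniform convergence. We show that it forces tameness. This extends Bowditch's characterization to all $n$.

\begin{alphtheorem}\label{thm:conv}
Let $n\geq2$ and let $G$ be a locally compact uniform $n$-convergence group on a perfect metrizable compactum $M$. Then $n=3$. Consequently $G$ is hyperbolic and $M$ is equivariantly homeomorphic to $\partial G$.
\end{alphtheorem}

\subsection{Cocompactness on $k$-tuples}
An $n$-proper action on a perfect compactum is never $k$-cocompact for $k>n$ \cite[Section 8]{CD}. In view of Tits' theorem and Theorem \ref{thm:main}, one might expect that it is never even $4$-cocompact. This is false.

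\begin{alphtheorem}\label{thm:examples}
For every $k\geq2$, the discrete free group of countably infinite rank acts $k$-cocompactly and $(k+2)$-properly on the Cantor set.
\end{alphtheorem}

\subsection{Further questions and remarks}\label{sec:questions}
By Theorem \ref{thm:main}, a negative answer to Question \ref{q:Mess} is equivalent to a positive answer to the following.

\begin{question}
Let $n\geq5$ be odd. Is every $n$-proper, $n$-cocompact action on the Cantor set tame?
\end{question}

We do not know this even when $G$ itself is compactly generated. There is also one value left between Theorems \ref{thm:main} and \ref{thm:examples}.

\begin{question}
For $k\geq4$, is there a $k$-cocompact, $(k+1)$-proper action on a perfect compactum?
\end{question}

\subsection{Structure of the paper}
Section \ref{sec:tools} describes how points of $M$ move along a path of frames. In Section \ref{sec:triangles} we introduce triangles, compare their sides and prove Theorem \ref{thm:main}. Theorem \ref{thm:conv} is deduced in Section \ref{sec:conv}. Section \ref{sec:examples}, which is independent of the others, contains the proof of Theorem \ref{thm:examples}.

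\section{The main tools}\label{sec:tools}

\begin{notation}
In Sections \ref{sec:tools}--\ref{sec:conv}, $G$ is a locally compact group acting $n$-properly and $n$-cocompactly on a perfect compact metric space $(M,d)$, and $\delta$ is as in the introduction. We assume $n\geq3$, except in Lemma \ref{lem:pairing}, where $n=2$ is allowed. We write $S\cup z$ and $S\setminus s$ for $S\cup\{z\}$ and $S\setminus\{s\}$, and $B_g(s,r)$ for the open $d_g$-ball. Compact subsets of $G$ act equicontinuously on $M$; this is used throughout.
\end{notation}

\subsection{Frames}
For $0<\eta\leq\delta$, let $C(\eta)$ be the closure of the set of all $hg^{-1}$ such that some $n$-set is $\eta$-separated at both $g$ and $h$. By $n$-properness, $C(\eta)$ is compact. It is symmetric, contains $1$, and grows as $\eta$ decreases.

\begin{lemma}\label{lem:adjust}
Let $\eta\leq\delta/2$. If an $(n-1)$-set $S$ is $\eta$-separated at $g$, then there are $z\notin S$ and a frame $h$ for $S\cup z$ with $hg^{-1}\in C(\eta)$.
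\end{lemma}
\begin{proof}
Some $n$-set is $\delta$-separated at $g$, and one of its points $z$ satisfies $d_g(z,S)\geq\delta/2$. Take any frame for $S\cup z$.
\end{proof}

It follows that changing $d$ or $\delta$ moves the frames for an $(n-1)$-set only by elements of a fixed compact set. Hence tameness is independent of these choices.

Inside a continuum, paths always exist. We use the boundary bumping theorem \cite[Chapter V]{Nadler}: if $E$ is a proper closed subset of a continuum $K$, then every component of $E$ meets the boundary of $E$ in $K$.

\begin{lemma}\label{lem:continuum}
If an $(n-1)$-set $S$ lies in a continuum $K\subset M$, then any two frames $g,h$ for $S$ are joined by a $C(\delta/4)$-path for $S$.
\end{lemma}
\begin{proof}
If $z\notin S$ and $z'$ is close enough to $z$, then $S\cup z'$ is $\delta/2$-separated at a given frame for $S\cup z$. Therefore, if $w,w'$ lie in a connected subset of $M\setminus S$, any frames for $S\cup w$ and $S\cup w'$ are joined by a $C(\delta/2)$-path.

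Since $K$ is connected, there is $z\in K$ with $d_h(z,S)=\delta/2$. If $d_g(z,S)\geq\delta/4$, then $hg^{-1}\in C(\delta/4)$. So suppose that $d_g(z,s)<\delta/4$ with $s\in S$. By boundary bumping, the closed $d_g$-ball of radius $\delta/2$ about $s$ contains a continuum $A$ through $s$ and through a point $w$ with $d_g(w,s)=\delta/2$.

If $d_h(w,s)\leq\delta/4$, then $(S\setminus s)\cup\{z,w\}$ is $\delta/4$-separated at $g$ and $h$, and again $hg^{-1}\in C(\delta/4)$. Otherwise, the component of $w$ in $A\setminus B_h(s,\delta/4)$ contains a point $w'$ with $d_h(w',s)=\delta/4$, and this component avoids $S$. Now $S\cup w$ is $\delta/4$-separated at $g$ and $S\cup w'$ is $\delta/4$-separated at $h$. The first paragraph gives the path.
\end{proof}

\subsection{Geodesics and labels}
We treat two settings at once.
\begin{itemize}
\item[(D)] $M$ is totally disconnected, $d$ is an ultrametric, and the action is tame. Every finite set $X$ is called \textbf{admissible}, and we put $M_X=M$.
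\item[(C)] $M$ is not totally disconnected. A finite set $X$ is called \textbf{admissible} if it lies in a single component of $M$, which we denote by $M_X$.
\end{itemize}
In both settings, admissibility is a closed $G$-invariant condition on tuples. Moreover, there is a compact symmetric set $F_0\ni1$ such that any two frames for an admissible $(n-1)$-set are joined by an $F_0$-path.

Choose a compact symmetric identity neighbourhood $V\supset C(\delta/2)$ and put $F=VF_0V$. From now on a \textbf{path} is an $F$-path for an admissible $(n-1)$-set. A \textbf{geodesic} is a path of least length between its endpoints.

\begin{lemma}\label{lem:uniform}
For every compact $D\subset G$ there is a bound on the length of a geodesic whose endpoints $g,h$ satisfy $hg^{-1}\in D$.
\end{lemma}
\begin{proof}
Replacing $S$ by $gS$, we may assume that $g=1$. The pairs $(S,h)$, where $h\in D$ and $S$ is an admissible $(n-1)$-tuple for which $1$ and $h$ are frames, form a compact space. So it suffices to find a bound near each such pair.

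Take an $F_0$-path $1=g_0,\dots,g_m=h$ for $S$, with $m\geq1$. If $(S',h')$ is close to $(S,h)$, then $h'\in Vh$ and $S'$ is $\delta/2$-separated at every $g_t$. By Lemma \ref{lem:adjust} there are frames $g_t'\in Vg_t$ for $S'$, and we may take $g_0'=1$ and $g_m'=h'$. They form an $F$-path of length $m$.
\end{proof}

Let $R(\eta)$ be the least such bound for $D=C(\eta)$. Fix $0<\rho<\delta/4$ such that $d(x,y)<\rho$ implies $d(fx,fy)<\delta/2$ for all $f\in F$.

\begin{defn}
Let $g_0,\dots,g_m$ be a geodesic for $S$, and write $d_t=d_{g_t}$. A point $z\in M$ is \textbf{visible} at time $t$ if $d_t(z,S)\geq\rho$. Otherwise its \textbf{label} at time $t$ is the unique $s\in S$ with $d_t(z,s)<\rho$.
\end{defn}

\begin{lemma}\label{lem:labels}
Let $g_0,\dots,g_m$ be a geodesic for $S$, and let $z\in M$.
\begin{enumerate}
\item The label of $z$ is constant on any interval of times at which $z$ is not visible.
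\item If $\eta\leq\rho$ and $d_t(z,S)\geq\eta$, then $d_{t'}(z,S)<\eta$ whenever $|t-t'|>R(\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z$ has label $s$ at time $t$, then $d_{t+1}(z,s)<\delta/2$, so it has no other label at time $t+1$. This proves (1). For (2), if $S\cup z$ is $\eta$-separated at $g_t$ and $g_{t'}$, then $g_{t'}g_t^{-1}\in C(\eta)$. Since subpaths of geodesics are geodesics, $|t-t'|\leq R(\eta)$.
\end{proof}

\subsection{Limits}
Fix a non-principal ultrafilter $\omega$ on $\N$. Until the end of Section \ref{sec:triangles}, points, sets, group elements, geodesics and times are sequences depending on an index $p\in\N$, which we suppress. Limits are taken along $\omega$, and other assertions are meant for $\omega$-almost all $p$. \emph{Constants} do not depend on $p$.

Write $x\approx_g y$, and say that $x,y$ are \textbf{equivalent at $g$}, if $d_g(x,y)\to0$. A set of constant cardinality is \textbf{separated at $g$} if no two of its points are equivalent at $g$. Call $g$ and $h$ \textbf{near} if $hg^{-1}$ lies in a constant compact set. We use three facts repeatedly.
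\begin{itemize}
\item Near elements define the same equivalence relation.
\item If an $n$-set is separated at $g$ and at $h$, then $g$ and $h$ are near.
\item If a property holds for every sequence of choices, then for almost all $p$ it holds for all choices simultaneously. Indeed, one may make a bad choice at each $p$ where one exists.
\end{itemize}

The next lemma says that a point which is absorbed by $S$ takes a neighbourhood of definite size with it.

\begin{lemma}\label{lem:absorb}
For every constant $\eta>0$ there is a constant $\alpha(\eta)>0$ with the following property. Let $S$ be an admissible $(n-1)$-set and $x\notin S$. Suppose that $S\cup x$ is $\eta$-separated at $g$, that $S$ is $\eta$-separated at $h$, and that $x\approx_h s$ with $s\in S$. Then $y\approx_h s$ for every $y$ with $d_g(x,y)<\alpha(\eta)$.
\end{lemma}
\begin{proof}
Multiplying $g$ and $h$ by elements of a compact set depending only on $\eta$, we may assume that $g$ is a frame for $S\cup x$ and $h$ is a frame for $S$. Join them by a geodesic for $S$. Its length $m$ tends to infinity, because $g$ and $h$ are not near.

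Put $T=R(\rho)+1$. Choose $\alpha\leq\delta/2$ so that elements of $F^T$ map pairs at distance less than $\alpha$ to pairs at distance less than $\rho$. If $d_g(x,y)<\alpha$, then $x$ and $y$ are visible at time $0$, so they have constant labels from time $T$ on. These labels agree, as $d_T(x,y)<\rho$ and $3\rho<\delta$. Thus $y$ has label $s$ at time $m$, and $d_m(y,s)\to0$ by Lemma \ref{lem:labels}(2).
\end{proof}

\section{Triangles}\label{sec:triangles}

The goal of this section is to prove Theorem \ref{thm:main}.

\subsection{Degenerate $(n+1)$-sets}
Call an $(n+1)$-set \textbf{degenerate} if it is not separated at any $g$. For example, take $n$ constant points together with a further point tending to one of them. Any $g$ at which this set is separated would be near $1$, which is impossible. In settings (D) and (C), the example can be chosen admissible.

\begin{lemma}\label{lem:pairing}
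A degenerate $(n+1)$-set $X$ has a partition into pairs with the following property. If $\{x,x'\}$ is one of the pairs and $g$ is a frame for $X\setminus x$, then $x$ and $x'$ are equivalent at $g$, and no other two points of $X$ are. In particular, $n$ is odd.
\end{lemma}
\begin{proof}
Let $g_x$ be a frame for $X\setminus x$; any two choices are near. As $X$ is degenerate, $x$ is equivalent at $g_x$ to another point $\pi(x)\in X$, which is necessarily unique. Then $X\setminus\pi(x)$ is separated at $g_x$, so $g_x$ is near $g_{\pi(x)}$. Hence $\pi(\pi(x))=x$.
\end{proof}

This lemma does not use paths. For the rest of the section, $n\geq5$ is odd and we are in setting (D) or (C).

\begin{defn}
A \textbf{triangle} is an admissible degenerate $(n+1)$-set $X$ together with three of its pairs $X_0,X_1,X_2$. Its \textbf{vertex} $N_i$ is an element of $G$ at which $X_i$ is the only equivalent pair of points of $X$. It is determined up to nearness.
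\end{defn}

For any admissible $(n+1)$-set $X$ and distinct $x,y\in X$, let $\ell(X;x,y)$ be the least length of a path for $X\setminus\{x,y\}$ which starts at a frame for $X\setminus x$ and ends at a frame for $X\setminus y$. For a triangle, put
\[
\ell_{ij}(X)=\max\{\ell(X;x,y)\mid x\in X_i,\ y\in X_j\}.
\]
A geodesic realizing $\ell(X;x,y)$, with $x\in X_i$ and $y\in X_j$, is a \textbf{side} from $N_i$ to $N_j$. Its endpoints are near $N_i$ and $N_j$. Since these vertices are not near each other, its length tends to infinity.

\begin{lemma}\label{lem:interior}
Let $g_0,\dots,g_m$ be a side from $N_i$ to $N_j$. If $t\to\infty$ and $m-t\to\infty$, then the equivalent pairs of points of $X$ at $g_t$ are exactly $X_i$ and $X_j$.
\end{lemma}
\begin{proof}
The set $S=X\setminus\{x,y\}$ is separated at $g_t$. The point $y$ is visible at time $0$, and its label at time $m$ is its partner. By Lemma \ref{lem:labels}, it is equivalent to its partner at $g_t$. The same holds for $x$ by symmetry.
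\end{proof}

\subsection{Marks on a side}
In this subsection and the next, we fix a triangle $X$, points $x\in X_1$ and $y\in X_2$, and a side $g_0,\dots,g_m$ from $N_1$ to $N_2$ for $S=X\setminus\{x,y\}$. Put $\alpha=\min(\alpha(\rho),\rho)$.

\begin{lemma}\label{lem:marks}
There are a constant $c>0$, a finite set $\mathcal Z\subset M_X$ with $|\mathcal Z|\geq cm$, and distinct $b^-,b^+\in S$ such that:
\begin{enumerate}
\item each $z\in\mathcal Z$ is visible at a time $t(z)\in[m/4,3m/4]$, and these times differ pairwise by more than $R(\alpha)$;
\item each $z\in\mathcal Z$ has label $b^-$ at time $0$ and label $b^+$ at time $m$;
\item at least one of $b^-,b^+$ lies in $X_0$, and in setting \textup{(C)} exactly one does.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find a constant $T$ with the following property. For every $t\in[m/3,2m/3]$ outside an interval of length $T$, some point of $M_X$ is visible within time $T$ of $t$ and has distinct initial and final labels satisfying (3). One then lets $t$ run through an arithmetic progression of step $2T+R(\alpha)+1$ and keeps the most frequent pair of labels.

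Choose a constant $\eta\leq\rho$ such that a point with $d_t(z,S)<\eta$ is not visible within time $R(\rho)$ of $t$. By Lemma \ref{lem:labels}(2),
\begin{equation}\label{eq:oneside}
\text{if $d_t(z,S)<\eta$, all times at which $z$ is visible lie on one side of $t$.}
\end{equation}

\emph{Setting} (C). Put $T=R(\eta)+1$. The open sets $U^\pm=\{z\in M_X\mid d_{t\pm T}(z,S)<\eta\}$ cover $M_X$. Define $\varphi^\pm\colon U^\pm\to\{0,1\}$ to be $1$ exactly when the label at time $t\pm T$ lies in $X_0$. These functions are locally constant, and they take both values on $S$. As $M_X$ is connected, they disagree at some $z\in U^-\cap U^+$. This point is visible between times $t-T$ and $t+T$. By \eqref{eq:oneside} it is visible at no other time, so its initial and final labels are its labels at $t-T$ and $t+T$.

\emph{Setting} (D). Fix $a\in X_0$. Since $M$ is compact and perfect, there is a constant $\eta'>0$ such that for each $t$ we can choose $z_t$ with $\eta'\leq d_t(z_t,a)<\eta$. Put $T=R(\eta'/2)$. At all times before $t-T$, the point $z_t$ is within $\eta'/2$ of its initial label. At all times after $t+T$, it is within $\eta'/2$ of its final label. By \eqref{eq:oneside}, one of these two labels is $a$.

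Call $t$ exceptional if both labels are $a$. If $t,t'$ are exceptional and $|t-t'|>T$, then $(S\setminus a)\cup\{z_t,z_{t'}\}$ is $\eta'/2$-separated at $g_t$ and at $g_{t'}$. This contradicts the definition of $T$. So the exceptional times lie in an interval of length $T$. For any other $t$ the two labels of $z_t$ differ, and $z_t$ is visible within time $T$ of $t$.
\end{proof}

We call the points of $\mathcal Z$ \textbf{marks} and write $\psi(z)=g_{t(z)}$. By Lemma \ref{lem:labels}, marks $z,z'$ satisfy
\begin{gather}
z\approx_{N_1}b^-\quad\text{and}\quad z\approx_{N_2}b^+,\label{eq:ends}\\
d_{\psi(z')}(z,b^+)<\alpha\quad\text{and}\quad d_{\psi(z)}(z',b^-)<\alpha\qquad\text{if }t(z)<t(z').\label{eq:spacing}
\end{gather}

\subsection{Comparing sides}
The two propositions below cover the two possibilities in Lemma \ref{lem:marks}(3). In the first, the marks spread out along another side of the same triangle.

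\begin{prop}\label{prop:inside}
If $b^+\in X_0$ and $b^-\notin X_0$, then $\ell_{01}(X)/m\to\infty$.
\end{prop}
\begin{proof}
Write $X_0=\{a,a'\}$ with $a=b^+$. Let $h_0,\dots,h_l$ be a side from $N_0$ to $N_1$ for $S_1=X\setminus\{a,x\}$. Note that $a',b^-\in S_1$.

Let $z$ be a mark. We have $z\approx_{N_2}a$ by \eqref{eq:ends}. Lemma \ref{lem:absorb}, applied to $X\setminus\{a,y\}$ with $g=N_2$ and $h=N_0$, gives $z\approx_{N_0}a'$. On the other hand $z\approx_{N_1}b^-$, and $b^-\neq a'$. So $z$ is visible on the new side at some time $u(z)$. As $z$ is equivalent to a point of $S_1$ at both endpoints, $u(z)\to\infty$ and $l-u(z)\to\infty$.

Now let $z,z'$ be marks with $t(z)<t(z')$, and put $\theta=h_{u(z')}$. Consider the admissible $(n-1)$-set
\[
S'=(S\setminus a)\cup z'.
\]
The set $S'\cup a=S\cup z'$ is $\rho$-separated at $\psi(z')$. The set $S'\subset S_1\cup z'$ is $\rho$-separated at $\theta$, and $a\approx_\theta a'$ by Lemma \ref{lem:interior}. By \eqref{eq:spacing} and Lemma \ref{lem:absorb}, we get $z\approx_\theta a'$. Since $z$ is visible at time $u(z)$, it follows that $|u(z)-u(z')|\to\infty$.

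This holds for every choice of $z,z'$, so the smallest gap between the times $u(z)$ tends to infinity. There are at least $cm$ of them, hence $l/m\to\infty$.
\end{proof}

In the second case the marks need not meet another side, and we use them to change the set $X$.

\begin{prop}\label{prop:outside}
Suppose that $b^-=a\in X_0$. For a mark $z$, put $X^z=(X\setminus a)\cup z$. Then there is a mark $z_*$ with $\ell(X^{z_*};z_*,y)/m\to\infty$.
\end{prop}
\begin{proof}
Write $X_0=\{a,a'\}$ and $S_2=X\setminus\{a,y\}$. Marks do not belong to $X$, by Lemma \ref{lem:interior}. For each mark $z$, choose a geodesic $\gamma(z)$ realizing $\ell(X^z;z,y)$. It is a geodesic for $S_2$ which starts near $N_0$ and ends at a frame $\theta(z)$ for $S_2\cup z$.

We claim that $\theta(z)$ and $\theta(z')$ are not near when $z\neq z'$. Say $t(z)<t(z')$, and put $S'=(S\setminus a)\cup z$ and $\theta=\theta(z)$. Then $S'\cup a$ is $\rho$-separated at $\psi(z)$, and $S'\subset S_2\cup z$ is $\delta$-separated at $\theta$. The pair $X_1\subset S_2$ is equivalent at $\psi(z)$ but not at $\theta$, so these two elements are not near. Hence $S'\cup a$ is not separated at $\theta$; that is, $a\approx_\theta s$ for some $s\in S'$. By \eqref{eq:spacing} and Lemma \ref{lem:absorb}, also $z'\approx_\theta s$.

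If $s=z$, then $S_2\cup a=X\setminus y$ is separated at $\theta$, so $\theta$ is near $N_2$. This gives $a\approx_{N_2}z\approx_{N_2}b^+$, which is impossible because $a$ and $b^+$ are distinct points of $S$. So $s\in S_2$. Thus $S_2\cup z'$ is separated at $\theta(z')$ but not at $\theta(z)$, and the claim follows.

Every mark satisfies $z\approx_{N_1}a$. Lemma \ref{lem:absorb}, applied to $X\setminus\{a,x\}$ with $g=N_1$ and $h=N_0$, gives $z\approx_{N_0}a'$. So every mark has initial label $a'$ on every $\gamma(z')$.

Suppose that $z\neq z'$, that $z$ has final label $a'$ on $\gamma(z')$, and that $z'$ has final label $a'$ on $\gamma(z)$. Then $(S_2\setminus a')\cup\{z,z'\}$ is $\delta/2$-separated at both $\theta(z)$ and $\theta(z')$, contrary to the claim. By counting, there is therefore a mark $z_*$ such that at least $(|\mathcal Z|-1)/2$ marks do not have final label $a'$ on $\gamma(z_*)$.

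Each such mark $z$ is visible on $\gamma(z_*)$ at some time $u(z)$, and the frame at that time is near $\theta(z)$. By the claim, the smallest gap between the times $u(z)$ tends to infinity. As $|\mathcal Z|\geq cm$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $G$ acts $n$-properly and $n$-cocompactly on $M$, with $n\geq4$. By Lemma \ref{lem:pairing}, $n$ is odd. If $M$ is totally disconnected, it is a Cantor set and carries a compatible ultrametric. So it remains to derive a contradiction in settings (C) and (D). In either setting there is a triangle $X$, since $n+1\geq6$.

In setting (C), number the pairs so that $\ell_{12}(X)$ is the largest of the three lengths, and take a side of length $m=\ell_{12}(X)$. Exactly one of $b^\pm$ lies in $X_0$. Reversing the side and exchanging the indices $1$ and $2$ if necessary, we may assume that it is $b^+$. Proposition \ref{prop:inside} then contradicts the maximality of $m$.

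In setting (D), number the pairs so that $\ell_{01}(X)$ is the \emph{smallest} of the three lengths. For $i=0,1$, pick $x_i\in X_i$ and let the vertex $N_i$ be a frame for $X\setminus x_i$. Put $Y=X\setminus(X_0\cup X_1)$, and fix a constant $0<r<\min(\delta/4,\alpha(\delta/2))$. Let $\mathfrak X$ be the family of all tuples $\widetilde X=\widetilde X_0\cup\widetilde X_1\cup Y$ obtained from $X$ by moving
\begin{itemize}
\item each point of $X_0$ by $d_{N_1}$-distance at most $r$, and
\item each point of $X_1$ by $d_{N_0}$-distance at most $r$.
\end{itemize}
Let $h_0,\dots,h_l$ be a side of $X$ from $N_0$ to $N_1$. We proceed in three steps.

\begin{step}
Every $\widetilde X\in\mathfrak X$ is a degenerate $(n+1)$-set having $\widetilde X_0,\widetilde X_1$ among its pairs, with corresponding vertices $N_0,N_1$.
\end{step}
Let $\theta$ be either $N_0$, or $h_u$ with $u\to\infty$ and $l-u\to\infty$. Suppose that $a\in X_0$ is moved to $\tilde a$. The set $X\setminus x_1$ is $\delta$-separated at $N_1$. The set $X\setminus\{a,x_1\}$ is $\delta/2$-separated at $\theta$, where $a$ is equivalent to its partner. By Lemma \ref{lem:absorb},
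\begin{equation}\label{eq:moved}
\tilde a\approx_\theta a.
\end{equation}
The same holds with the indices $0$ and $1$ exchanged.

Since $r<\delta/4$, it follows that $\widetilde X_i$ is the only equivalent pair of $\widetilde X$ at $N_i$, for $i=0,1$. In particular the $n+1$ points are distinct. If $\widetilde X$ were separated at some $g$, then $g$ would be near $N_0$, which is impossible. This proves Step 1.

\begin{step}
For every $\widetilde X\in\mathfrak X$ there is a constant $A$ with $\ell_{01}(\widetilde X)\leq A\,\ell_{01}(X)$.
\end{step}
Remove one point of $\widetilde X_0$ and one point of $\widetilde X_1$ from $\widetilde X$, and call the result $\widetilde S$. This set is separated at $h_u$ for every choice of $u$. If $u$ or $l-u$ is bounded, this follows from Step 1. Otherwise it follows from \eqref{eq:moved} and Lemma \ref{lem:interior}. So there is a constant $\eta>0$ such that $\widetilde S$ is $\eta$-separated at all the $h_u$.

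By Lemma \ref{lem:adjust}, we can replace each $h_u$ by a frame for $\widetilde S$, at the cost of a factor from a constant compact set. At the two ends we may use the frames required in the definition of $\ell$, since they are near $N_0$ and $N_1$. By Lemma \ref{lem:uniform}, consecutive frames are joined by paths of length at most a constant $A$. This proves Step 2.

\begin{step}
A longest side in the family $\mathfrak X$ gives a contradiction.
\end{step}
By Step 1, for almost all $p$ the family $\mathfrak X$ is a product of $n+1$ pairwise disjoint compact sets. For each such $p$, all frames for $n$-subsets of its members therefore lie in one compact subset of $G$. By Lemma \ref{lem:uniform}, the maximum
\[
m=\max\{\ell(\widetilde X;x,y)\mid \widetilde X\in\mathfrak X,\ x\in\widetilde X_0\cup\widetilde X_1,\ y\in Y\}
\]
exists. Moreover $m\geq\ell_{12}(X)\geq\ell_{01}(X)$.

Choose $\widetilde X,x,y$ attaining the maximum. By symmetry we may assume that $x\in\widetilde X_1$. Let $\widetilde X_2$ be the pair of $\widetilde X$ containing $y$. This makes $\widetilde X$ a triangle with a side of length $m$ starting near $N_1$. Apply Lemma \ref{lem:marks} to that side.

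If $b^-\notin\widetilde X_0$, then $b^+\in\widetilde X_0$, and Proposition \ref{prop:inside} gives $\ell_{01}(\widetilde X)/m\to\infty$. This contradicts Step 2.

If $b^-\in\widetilde X_0$, then Proposition \ref{prop:outside} gives a mark $z_*$ with $\ell(\widetilde X^{z_*};z_*,y)>m$. By \eqref{eq:ends} we have $d_{N_1}(z_*,b^-)\leq r$. As $d$ is an ultrametric, $\widetilde X^{z_*}$ belongs to $\mathfrak X$. This contradicts the definition of $m$. \qed

\section{Uniform $n$-convergence groups}\label{sec:conv}

We now drop the ultrafilter convention. The main point of this section is to obtain nested neighbourhoods of a point from successive frames. They play the role of the nested annuli in \cite{Bowditch}.

\begin{lemma}\label{lem:nested}
Let $G$ be a uniform $n$-convergence group. There are $0<\varepsilon<\eta<\delta/4$ with the following property. If $g$ is a frame for an $(n-1)$-set $S$, $h$ is a frame for an $n$-set $S\cup z$, and $d_g(z,s)<\varepsilon$ with $s\in S$, then $B_h(s,\eta)\subset B_g(s,\eta)$.
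\end{lemma}
\begin{proof}
We first find $\eta<\delta/4$ such that, for all $g,h,S,z,s$ as above and all $y\in M$,
\begin{equation}\label{eq:weak}
d_g(z,s)<\eta\ \text{ and }\ d_h(y,s)<\eta\quad\Longrightarrow\quad d_g(y,s)<\delta/4.
\end{equation}
Otherwise there is a sequence of counterexamples with $d_g(z,s)\to0$ and $d_h(y,s)\to0$. The sequence $gh^{-1}$ is wandering, because $d_h(z,s)\geq\delta$. Pass to a subsequence which converges locally uniformly to a map $M\setminus P\to Q$, where $|P|+|Q|\leq n-1$. We may also assume that $hv$ and $gv$ have limits $v^h$ and $v^g$ for every $v\in S\cup\{y,z\}$.

For each such $v$ we have $v^h\in P$ or $v^g\in Q$. As $v$ runs through $S$, the $n-1$ points $v^h$ are distinct, and so are the points $v^g$. Hence $P\subset\{v^h\mid v\in S\}$, and no $v\in S$ satisfies both $v^h\in P$ and $v^g\in Q$. It follows that $z^h\notin P$, so $s^g=z^g\in Q$, and therefore $s^h\notin P$. Since $y^h=s^h$, local uniform convergence gives $y^g=s^g$. This contradiction proves \eqref{eq:weak}.

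Now choose $\varepsilon<\eta/2$ so that elements of $C(\eta/2)$ map pairs at distance less than $\varepsilon$ to pairs at distance less than $\delta$. If $d_g(z,s)<\varepsilon$, then $hg^{-1}\notin C(\eta/2)$. If there were a point $y\in B_h(s,\eta)\setminus B_g(s,\eta)$, then by \eqref{eq:weak} the set $(S\setminus s)\cup\{y,z\}$ would be $\eta/2$-separated at both $g$ and $h$. This is impossible.
\end{proof}

\begin{prop}\label{prop:tame}
The action of a uniform $n$-convergence group is tame.
\end{prop}
\begin{proof}
Take $\varepsilon,\eta$ from Lemma \ref{lem:nested}. Choose $\varepsilon'>0$ such that every point of $M$ has another point at a distance in $[\varepsilon',\varepsilon)$. Choose $0<\kappa\leq\varepsilon'$ such that elements of $C(\varepsilon')$ map pairs at distance less than $\kappa$ to pairs at distance less than $\eta$. By Lemma \ref{lem:adjust}, it suffices to join a frame $g$ for $S$ to a frame $h$ for an $n$-set $S\cup w$ by a $C(\kappa)$-path.

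If $d_g(w,S)\geq\eta$, a single step suffices. So let $d_g(w,s)<\eta$ with $s\in S$. Put $g_0=g$. Inductively choose $z_{t+1}$ with $\varepsilon'\leq d_{g_t}(z_{t+1},s)<\varepsilon$, and a frame $g_{t+1}$ for $S\cup z_{t+1}$. This is an infinite $C(\varepsilon')$-path for $S$, and the balls $B_t=B_{g_t}(s,\eta)$ decrease. We show that $hg_t^{-1}\in C(\kappa)$ for some $t$.

If $w\in B_t\setminus B_{t+1}$, then $\kappa\leq d_{g_t}(w,s)<\eta$. So $S\cup w$ is $\kappa$-separated at $g_t$ and at $h$, as required.

Suppose instead that $w\in B_t$ for all $t$. We claim that $z_t\to s$. Otherwise, since $z_t\in B_0$, a subsequence converges to a point outside $S$. Along it the $g_t$ stay in a compact set, by properness. But $d_{g_t}(z_t,z_{t'})\geq\delta-\eta$ for $1\leq t<t'$, which contradicts equicontinuity. So the claim holds, and $d_h(z_t,s)<\delta/2$ for some $t\geq1$. For this $t$, the set $(S\setminus s)\cup\{z_t,w\}$ is $\delta/2$-separated at both $g_t$ and $h$.
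\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Lemma \ref{lem:pairing} excludes $n=2$. Proposition \ref{prop:tame} and Theorem \ref{thm:main} exclude $n\geq4$. Finally, by \cite[Theorem A]{CD}, a locally compact group acting $3$-properly and $3$-cocompactly on a perfect compactum is hyperbolic, and the compactum is equivariantly homeomorphic to its boundary.
\end{proof}

\section{$k$-cocompact, $(k+2)$-proper actions}\label{sec:examples}

We prove Theorem \ref{thm:examples} by a ping-pong construction. Let $M=\{0,1\}^{\N}$, with $d(x,y)=2^{-l}$, where $l$ is the length of the longest common prefix of $x$ and $y$.

For a non-empty clopen set $U$, let $u(U)$ be the number of prefixes of points of $U$ after which the next digit is forced. This number is finite. Deleting the forced digits gives a $2^{u(U)}$-Lipschitz homeomorphism $U\to M$. Hence there is a $\frac12$-Lipschitz homeomorphism from $U$ onto any cylinder of diameter at most $2^{-u(U)-1}$. Removing from $U$ a cylinder strictly contained in it increases $u(U)$ by at most one, however small the cylinder is.

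\subsection{The generators}
Fix pairwise disjoint cylinders $D_0,\dots,D_k$. Let $(C_1^j,\dots,C_k^j)_{j\geq1}$ be a list of the ordered partitions of $M$ into $k$ non-empty clopen sets, in which each partition occurs infinitely often. Let $\lambda_j>0$ be the least distance between two parts of one of the first $j$ partitions.

Choose pairwise disjoint cylinders $Q_i^j\subset D_i$, for $0\leq i\leq k$ and $j\geq1$. We require the diameters of $Q_0^j,\dots,Q_k^j$ to be less than $1/j$, less than $\lambda_j$, and less than $\diam C_i^j$ and $2^{-u(C_i^j)-k-1}$ for all $i$. By the previous paragraph, there is a homeomorphism $g_j$ of $M$ such that the restrictions
\[
g_j\colon C_i^j\setminus Q_0^j\to Q_i^j\quad(1\leq i\leq k),\qquad
g_j^{-1}\colon M\setminus(Q_1^j\cup\dots\cup Q_k^j)\to Q_0^j
\]
are $\frac12$-Lipschitz homeomorphisms. This defines an action of the free group $G$ on the symbols $g_j$.

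We say that the letters $g_j^{\pm1}$ have \textbf{index} $j$, and put
\[
\Rep(g_j)=\Att(g_j^{-1})=Q_0^j,\qquad \Att(g_j)=\Rep(g_j^{-1})=Q_1^j\cup\dots\cup Q_k^j.
\]
Each letter $s$ maps $M\setminus\Rep(s)$ onto $\Att(s)$, and $\Att(s)\cap\Rep(s')=\emptyset$ unless $s'=s^{-1}$. Moreover, if $s$ has index at most $j$, then
\begin{equation}\label{eq:contract}
E\subset M\setminus\Rep(s),\quad \diam E<\lambda_j\quad\Longrightarrow\quad\diam s(E)\leq\tfrac12\diam E.
\end{equation}

\begin{lemma}\label{lem:letter}
Let $\eta>0$. All but finitely many reduced words $w=s_r\cdots s_1$ have a position $t$ such that
\begin{enumerate}
\item $s_r\cdots s_{t+1}$ maps each of the cylinders $Q_i^j$ forming $\Att(s_t)$ to a set of diameter less than $\eta$;
\item $(s_{t-1}\cdots s_1)^{-1}$ maps each of the cylinders $Q_i^j$ forming $\Rep(s_t)$ to a set of diameter less than $\eta$.
\end{enumerate}
\end{lemma}
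\begin{proof}
Choose an integer $J>1/\eta$, and then an integer $L$ with $2^{-L}<\min(\eta,\lambda_J)$.

If $w$ contains a letter of index greater than $J$, let $s_t$ be a letter of maximal index $j$. Its cylinders have diameter less than $\min(\eta,\lambda_j)$. By \eqref{eq:contract}, the following letters do not increase this diameter. This gives (1), and the same argument for $w^{-1}$ gives (2).

Apart from finitely many words, the remaining case is that all indices are at most $J$ and $r>2JL$. Start at the middle position. As long as a letter of larger index occurs within distance $L$, move to it. This stops after fewer than $J$ moves. We reach a position $t$, at distance at least $L$ from both ends, whose index is maximal in $[t-L,t+L]$. By \eqref{eq:contract}, the next $L$ letters shrink each cylinder of $\Att(s_t)$ to diameter at most $2^{-L}$. As $2^{-L}<\lambda_J$, \eqref{eq:contract} applies to all later letters as well. This gives (1), and (2) is symmetric.
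\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}
Let $(x_1,\dots,x_k)\in M^{(k)}$. For infinitely many $j$ we have $x_i\in C_i^j$ for all $i$. The cylinders $Q_0^j$ are pairwise disjoint, so for one of these $j$ no $x_i$ lies in $Q_0^j$. Then $g_j$ maps the tuple into the compact set $D_1\times\dots\times D_k\subset M^{(k)}$. Hence the action is $k$-cocompact.

Now fix $\eta>0$, and let $w$ and $t$ be as in Lemma \ref{lem:letter}. Every $x\in M$ satisfies
\[
s_{t-1}\cdots s_1x\in\Rep(s_t)\qquad\text{or}\qquad s_t\cdots s_1x\in\Att(s_t).
\]
These two sets consist of $k+1$ cylinders altogether. So among any $k+2$ points, two are assigned the same cylinder. By Lemma \ref{lem:letter}, either these two points or their images under $w$ are at distance less than $\eta$. Thus only finitely many $w\in G$ map some $\eta$-separated $(k+2)$-set to an $\eta$-separated set. Hence the action is $(k+2)$-proper. \qed

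\end{document}
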